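\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Pairs of face sizes, genus, and the connectivity of the dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $c\ge 1$ we determine exactly which pairs of face sizes can form a $2$-cut in the simple dual of a $c$-connected map. We also prove that for all sufficiently large $c$ the smallest genus of a $c$-connected map whose dual is simple and has a $1$-cut is $\lceil (c-2)(c-3)/12\rceil+2$. This answers a question of Brinkmann, Noguchi and Van den Camp and proves a conjecture of Sun up to finitely many cases.
\end{abstract}

\section{Introduction}

By a \emph{map} we mean a cellular embedding of a simple connected graph in an orientable surface, and $d(f)$ is the size of a face $f$. Bokal, Brinkmann and Zamfirescu \cite{BBZ} showed that maps of arbitrarily high connectivity can have simple duals with a $1$-cut or a $2$-cut. They introduced the smallest genus $\delta_k(c)$ of a $c$-connected map whose dual is simple and has a $k$-cut. It is natural to compare it with the smallest genus of any $c$-connected graph, which is $g_{min}(c)=\lceil (c-2)(c-3)/12\rceil$ for $c\ge 6$ \cite{PZ}.

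Brinkmann, Noguchi and Van den Camp \cite{BNV} related such cuts to face sizes. They call two faces \emph{doubly intersecting} if the walk of one meets vertices of the other in at least two places. By their main theorem, a simple dual is $3$-connected if the sizes of any two such faces add up to less than $7$, $10$ or $12$, for $c\le2$, $c\in\{3,4\}$ and $c\ge5$ respectively. These sums are best possible, but the theorem does not say which individual sizes can occur in a cut. We will settle this for all $c$ in Theorem~\ref{thm:pairs}. The answer excludes further pairs for every $c\ge3$ except $c=5$. For example, a simple dual is $3$-connected if the map is $3$-connected and has no face larger than a pentagon. In \cite{BNV} this needed $5$-connectivity.

It is also shown in \cite{BNV} that $\delta_2(c)=g_{min}(c)+1$ for $c\ge 3$, that $\delta_1(c)\ge g_{min}(c)+2$ for $c\ge4$ with equality for $4\le c\le9$, and that $\delta_1(c)\le g_{min}(c)+3$ for $c=12s+8$, $s\ge2$. The authors ask whether their lower bound is exact for large $c$. Sun \cite{Sun} proved that it is exact for $c\equiv4\pmod{12}$ and, by computer, for $c=10$ and $12\le c\le16$. He conjectured equality for all $c\ge8$ other than $11$. We will prove equality for all sufficiently large $c$ in Theorem~\ref{thm:genus}. We give no numerical value for the threshold, and finitely many cases of the conjecture remain open.

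Our examples for both theorems come from Theorem~\ref{thm:patch}, which allows us to prescribe faces in an almost triangular embedding of a large complete graph.

\section{Basic results and notation}

We describe maps by rotation systems \cite{GT} and write faces as cyclic sequences of vertices. A \emph{dart} is a directed edge, and every dart belongs to exactly one face. A map with a simple dual has minimum degree at least $3$. In a map of minimum degree at least $3$, a triangle shares at most one edge with any other triangle or quadrangle.

By \cite[Lemma 2]{BNV}, a $c$-connected map of genus $g$ with $c\ge6$ satisfies
\begin{equation}\label{eq:euler}
12g\ge(c-2)(c-3)+2\sum_f (d(f)-3).
\end{equation}
For $K_{c+1}$, Euler's formula gives equality.

Let $G$ be a $c$-connected map with a simple dual, and let $C$ be a cut of the dual consisting of one or two \emph{cut-faces}. A \emph{split} is a partition of the other faces into non-empty sets $A,B$ with no edge between them. A dart of a cut-face is an \emph{$A$-dart} or a \emph{$B$-dart} according to the face on the other side of its edge. The only other darts of cut-faces lie on an edge shared by the two cut-faces, and there is at most one such edge.

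An \emph{$A$-sector} at a vertex is a maximal run of angles of faces of $A$ that does not surround the vertex. It is bounded by one incoming and one outgoing $A$-dart. So the $A$-darts decompose into closed trails, and the same holds for $B$. Let $W$ be the set of vertices incident with both $A$ and $B$, and let $w=|W|$. The split is \emph{plain} if each vertex of $W$ has just one sector of each kind. It is \emph{thin} if $W$ contains all vertices of $A$ or all vertices of $B$, and \emph{thick} otherwise. Put
\[
\varphi(w)=\max\Big\{6,\ 2w,\ 4w-\binom w2\Big\}.
\]
For $w=1,\dots,8$ the values are $6,7,9,10,10,12,14,16$.

\begin{lem}\label{lem:split}
Let $h$ be the total number of $A$-darts and $B$-darts of a split.
\begin{description}
\item[(i):] We have $h\ge\varphi(w)$. If the split is not plain, then $h>2w$ and $h\ge 4w+2-\binom w2$.
\item[(ii):] If the split is thick, then either $w\ge c$, or $w=c-1$ and the cut-faces share an edge joining a vertex of $A$ outside $W$ to a vertex of $B$ outside $W$. In both cases $h\ge2c$.
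\end{description}
\end{lem}

\begin{proof}
(i) The $h$ darts lie on different edges, and there are at least three of each kind. Each vertex of $W$ meets at least four of them, and at least six if it has an additional sector. At most $\binom w2$ of them have both ends in $W$.

(ii) In $G-W$, only a shared edge $e$ can join a vertex of $A$ to a vertex of $B$. If no edge does, $W$ is a cut. Otherwise $W$ is a cut of the $(c-1)$-connected graph $G-e$, and the darts of each kind pass through at least $w+1$ vertices.
\end{proof}

Thin splits correspond to the empty circuits and pairs of \cite{BNV}, and part (i) of the next lemma is essentially contained in that paper. For part (ii) we allow one \emph{exceptional} edge between $A$ and $B$.

\begin{lem}\label{lem:thin}
Let the faces of a map with a simple dual be partitioned into non-empty sets $A,B,C$, where $A$ is connected in the dual and every vertex of $A$ is incident with $B$. Let $r$ be the number of edges between $A$ and $B$, and let $\sigma=\sum_{f\in C}d(f)$.
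\begin{description}
\item[(i):] If $|C|=1$ and $r=0$, then $\sigma\ge15$.
\item[(ii):] If $|C|=1$ and $r=1$, then $\sigma\ge12$.
\item[(iii):] If $|C|=2$, $r=0$ and $\sigma\le12$, then both faces of $C$ have size $6$.
\end{description}
\end{lem}

\begin{proof}
Let $S$ be the vertex set of $A$, $s=|S|$ and $\alpha=|A|$. Suppose that $i$ \emph{inner} edges have $A$ on both sides and $k$ \emph{boundary} edges have $A$ on exactly one side. The other $\binom s2-k-i$ pairs in $S$ are \emph{gaps}. No vertex is surrounded by $A$, so $k\ge s$. Gluing the faces of $A$ along the inner edges gives a connected orientable surface of Euler characteristic $\alpha-i$. If $i=\alpha$, it is an annulus, and then $k\ge6$.

There are $k-r$ $A$-darts. Every vertex of $S$ has a $B$-sector. An exceptional edge takes the place of an incoming $B$-dart at one end and of an outgoing one at the other. So at least $s-r$ $B$-darts start in $S$ and at least $s-r$ end there. Those with both ends in $S$ occupy different gaps. Hence
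\begin{align}
\sigma&\ge k+s-2r,\label{eq:a}\\
\sigma&\ge 2k+i+2s-\binom s2-3r.\label{eq:b}
\end{align}
If equality holds in (\ref{eq:b}), then every gap carries a $B$-dart, and every dart of $C$ is an $A$-dart or a $B$-dart meeting $S$. Moreover, each vertex of $S$ then meets exactly two $B$-darts, except that the ends of an exceptional edge meet exactly one.

(i) Each face of $A$ has at most one boundary edge, so $i\ge\alpha\ge k$. If $s\le5$, then $k+i\le10$ gives $k\le5$. So $i>\alpha$ and $k+i\ge2s+1>\binom s2$, which is impossible. For $s=6$ use (\ref{eq:b}), and for $s\ge8$ use (\ref{eq:a}). If $s=7$ and $\sigma\le14$, then $k=i=\alpha=7$ and equality holds in (\ref{eq:b}). Thus $A$ is a cyclic strip of seven triangles between a $3$-cycle and a $4$-cycle, and all seven inner edges join these cycles. But each vertex lies in two gaps and therefore on two inner edges, so only six inner edges meet the $3$-cycle.

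(ii) Now one face may have two boundary edges, so $2i\ge2\alpha-1$ and $i\ge\alpha\ge k-1$. If $s\le5$, then again $k\le5$ and $i>\alpha$. This forces $s=k=i=5$, and (\ref{eq:b}) gives $\sigma\ge12$. For $s\ge7$ use (\ref{eq:a}).

If $s=6$ and $\sigma\le11$, then $k=6$, $i=\alpha=5$ and equality holds in (\ref{eq:b}). The annulus is bounded by two disjoint $3$-cycles, and all inner edges and all four gaps join them. Let $uvt$ be the cycle containing the exceptional edge $uv$. Then $u$ and $v$ lie in one gap each and $t$ lies in two, so $u,v,t$ have $2,2,1$ inner edges. The faces of $A$ on $vt$ and $tu$ have no second boundary edge, so they are triangles with the same third vertex $z$. This vertex lies in no gap. Hence the only two darts of $C$ with an end outside $S$ both meet $z$. They are consecutive in their face, so they lie on the same edge, and the dual has a loop.

(iii) Here $\alpha\ge2$, $k\le2\alpha$, $i\ge\alpha-1$ and $2i+k\ge3\alpha$. In particular $s\ge4$, and $s\le6$ by (\ref{eq:a}).

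If $s=4$, then (\ref{eq:b}) gives $k=4$ and $i\le2$, so $A$ consists of two triangles with a common edge. Each face of $C$ contains one boundary edge of each triangle. If these two edges are opposite, they are connected in the face by two walks of length at least $2$. Otherwise they are connected by a walk of length at least $1$ and a closed walk at their common vertex. The closed walk is not empty, as that vertex meets $B$, so it has length at least $3$. Thus both faces have size at least $6$.

If $s=5$, then $\alpha\ge3$, and equality holds in (\ref{eq:b}) with $k=5$, $i=2$. So we may assume that the $A$-darts form the cycle $12345$ and that the inner edges are $13$ and $14$. The $B$-darts in the gaps form the path $4253$ or its reverse. The remaining darts form two paths of length $2$, each with different ends. All twelve darts then belong to one face,
\[
(1,2,5,1,*,4,5,3,4,2,3,*)\quad\text{or}\quad(1,2,4,5,2,3,5,1,*,3,4,*),
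\]
where $*$ marks a vertex outside $S$. This contradicts $|C|=2$.

If $s=6$, then by (\ref{eq:a}) the faces of $C$ consist of six $A$-darts alternating with six $B$-darts inside $S$, so their sizes are even. By (\ref{eq:b}) we have $i\le3$. A face of size $8$ would need $\alpha\ge4$, so $A$ would be a triangulated hexagon and equality would hold in (\ref{eq:b}). But a triangulated hexagon has a vertex lying in three gaps.
\end{proof}

In a thin split we may assume that all vertices of $A$ are in $W$ and, after moving components to $B$, that $A$ is connected. So the two lemmas give:

\begin{cor}\label{cor:one}
A cut-vertex in the simple dual of a $c$-connected map is a face of size at least $\min\{15,\varphi(c)\}$.
\end{cor}

\section{Prescribing faces of complete graphs}

Consider a set of closed walks in a simple graph that uses no dart twice. The \emph{link} of a vertex $v$ is the multigraph with an edge $uu'$ for each occurrence of $u,v,u'$ as consecutive vertices of a walk. It is a union of paths and cycles. A \emph{patch} is a finite set of closed walks of length at least $3$ that uses no dart twice and has no cycle in any link. In this section we prove:

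\begin{thm}\label{thm:patch}
Let $T$ be a patch. For all sufficiently large $n$ there is a map of $K_n$ in which the walks of $T$ are faces and the other faces are triangles, apart from at most five quadrangles. Moreover, a face outside $T$ shares at most one edge with any other face.
\end{thm}

We use current graphs of index $3$ with vortices \cite{Ri}, written as lists of faces. Our starting point is a variant of the ladder of Ringel and Youngs \cite[Chapter 9]{Ri}, see also \cite{Sun20}. Fixing part of a current graph and completing it with a ladder is a standard method, used recently in \cite{MU}. The handles that we remove are the subtractible handles of Jungerman and Ringel \cite{JR}, which Sun \cite{Sun} applied to $\delta_1(c)$. We also need the following result on extended Langford sequences.

\begin{thm}[Linek and Mor \cite{LM}]\label{thm:LM}
Let $d\ge1$, $L\ge8d-4$ and $1\le k\le2L+1$. Suppose that $k\equiv 1,d,0,d+1\pmod 2$ for $L\equiv0,1,2,3\pmod4$ respectively. Then $\{1,\dots,2L+1\}\setminus\{k\}$ can be partitioned into pairs with differences $d,\dots,d+L-1$.
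\end{thm}

\begin{lem}\label{lem:pairs}
Let $R$ be a finite set of integers and $D$ a finite set of positive integers with $|R|=2|D|+1$. For all large $m=2M+1$, the set $\mathbb Z_m\setminus R$ can be partitioned into pairs $\{t_j,t_j+j\}$ with $j\in\{1,\dots,M\}\setminus D$.
\end{lem}

\begin{proof}
Take $d$ larger than all elements of $D$, and choose disjoint pairs of integers outside $R$ for the differences $j<d$ not in $D$. Together with $R$ they occupy $2d-1$ integers. Choose an interval containing these and at least one unoccupied integer. Let $b$ be its right end and let $b-u$ be unoccupied.

If there is another unoccupied integer, take a large even $L$ and put $k=d+L-u$. For one of the two choices of $L$ modulo $4$, Theorem~\ref{thm:LM} applies. Place its pairs on $b+1,\dots,b+2L+1$ and pair $b-u$ with $b+k$. We are in the same situation with $d+L+1$ in place of $d$ and one unoccupied integer fewer.

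When only $b-u$ is left, the interval has $2d$ elements. Repeat the step with $L=M-d$ and with $k\in\{M-u,M+1-u\}$ of the right parity. This fills an interval of $m$ integers, and the last pair has difference $\pm M$ modulo $m$.
\end{proof}

Let $m=2M+1$ with $M$ even. The group $\mathbb Z_m$ acts by translation on the complete graph with vertices $x_i,y_i,z_i$ $(i\in\mathbb Z_m)$. We call the three orbits $X,Y,Z$. A \emph{class} of darts or edges is an orbit of this action. A class of darts is given by its type, such as $XY$, and its \emph{difference}, the subscript of the head minus that of the tail.

A \emph{block} is a cyclic sequence of three classes of darts, each ending in the orbit in which the next one starts. Its \emph{excess} is the sum of the three differences. A block stands for all closed walks obtained by following its classes until the first dart recurs. With excess $0$ these are the translates of a triangle, and we denote the block by that triangle. A block of type $XYZ$ whose excess generates $\mathbb Z_m$ gives one Hamiltonian cycle. A \emph{scheme} is a set of blocks using no class of darts twice, and it is \emph{complete} if it uses all classes. Its \emph{links} are those of $x_0,y_0,z_0$. A complete scheme in which each link is a single cycle defines a map of $K_{3m}$.

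\begin{lem}\label{lem:extend}
Let $F$ be a finite scheme with integer differences. Suppose that $F$ has no darts of type $XX$, no differences $0$ or $\pm1$, no cycles in its links, and total excess $0$. For all large $m\equiv1\pmod4$, $F$ can be extended by blocks of excess $0$ to a complete scheme in which each link is a single cycle.
\end{lem}

\begin{proof}
By adding triangles with new differences, we may assume that $F$ has equally many blocks of the types $XYZ$ and $XZY$.

\medskip
\emph{The frame.} Let $s_0,\dots,s_{m-1}$ be the sequence $0,1,-1,2,-2,\dots,M,-M$, let $s_m=0$, and put $\lambda_j=s_j-s_{j-1}$. So $\lambda_j=(-1)^{j+1}j$ for $j<m$, and $\lambda_m=M$. Take the blocks
\[
\begin{array}{lll}
P_j=(x_0,y_{s_{j-1}},y_{s_j}),& Q_j=(x_0,z_{-s_{j-1}},z_{-s_j})& (1\le j\le M),\\
(x_0,y_{s_{j-1}},z_{-s_j}),&(x_0,z_{-s_{j-1}},y_{s_j})&(j=M+1),\\
(x_0,y_{s_{j-1}},x_{-\lambda_j}),&(x_0,z_{-s_{j-1}},x_{\lambda_j})&(M+2\le j\le m).
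\end{array}
\]
They use each class of darts meeting $X$ exactly once. Call $t$ the \emph{label} of the edges $y_iz_{i+t}$. The unused classes are those of type $YY$ with difference $-\lambda_j$, those of type $ZZ$ with difference $\lambda_j$ $(j\le M)$, and both directions of all labels other than $-1$.

The link of $x_0$ contains the paths $y_{s_0}\dots y_{s_M}$ and $z_{-s_0}\dots z_{-s_M}$. Each $j>M$ connects $y_{s_{j-1}}$ to $z_{-s_j}$ and $z_{-s_{j-1}}$ to $y_{s_j}$. As $M+1$ is odd, this link is one cycle. In the link of $y_0$, each $j>M$ connects $x_{-s_{j-1}}$ to $x_{-s_j}$, while $P_j$ gives the edges $x_{-s_{j-1}}y_{\lambda_j}$ and $y_{-\lambda_j}x_{-s_j}$. So this link becomes one cycle if we add \emph{provisional edges} $y_{\lambda_j}y_{-\lambda_j}$ for $j\le M$. The same holds for $z_0$ with provisional edges $z_{\lambda_j}z_{-\lambda_j}$.

A \emph{$Y$-step} or \emph{$Z$-step} from $t$ to $t'$, of \emph{length} $u=t'-t$, is the block $(y_0,y_{-u},z_t)$ or $(z_0,z_{-u},y_{-t'})$ respectively. Either uses the direction $ZY$ of label $t$ and the direction $YZ$ of label $t'$. In the link of $y_0$, a $Y$-step gives the edges $y_{-u}z_t$ and $z_{t'}y_u$, and a $Z$-step gives the edge $z_tz_{t'}$. In the link of $z_0$ the two kinds exchange their roles. The unused classes allow one $Y$-step of length $\lambda_j$ and one $Z$-step of length $-\lambda_j$ for each $j\le M$. If these two steps go back and forth between two unused labels, they just subdivide the provisional edges of $j$. We call this \emph{closing} $j$.

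\medskip
\emph{Inserting $F$.} Take $J$ much larger than $|F|$ and all absolute values of differences in $F$. Delete $P_j,Q_j$ for $j\le J$ and add $F$. At any stage, an index $j\le M$ is \emph{intact} if $P_j,Q_j$ are present and the other two classes of type $YY$ or $ZZ$ with difference $\pm j$ are unused. From now on the links include the provisional edges of the intact indices only. At present no link contains a cycle, since the links of $F$ are disjoint from those of the remaining frame.

A \emph{stretch} is a maximal interval of intact indices. It gives one path in each of the links of $y_0$ and $z_0$, and a $Y$-path and a $Z$-path in the link of $x_0$. The number of changes made in stages 1 to 3 below is bounded in terms of $J$. Fix a number $K$ that is very large compared with this bound. An index is \emph{fresh} if it exceeds all non-intact indices by at least $K$. An index needed inside a given stretch is taken from its middle third. Thus the stretches always remain long, and the choices can be made so that the labels called new below are distinct and previously unused. No choice depends on $m$.

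\medskip
\emph{Stage 1: the link of $x_0$.} There are equally many unused classes of the types $XY$ and $YX$, and we pair them. For a pair represented by $x_0y_a$ and $y_bx_0$, delete $Q_j$ for a fresh $j$ and add
\[
(x_0,y_a,z_{-s_j}),\qquad(x_0,z_{-s_{j-1}},y_b),
\]
which have new labels. Treat the types $XZ$ and $ZX$ in the same way, deleting blocks $P_j$. Now all classes meeting $X$ are used. Each cycle in the link of $x_0$ contains an edge from one of the added blocks, and so a path of a stretch. While there is more than one cycle, some $Y$-path and some $Z$-path lie in different cycles. Delete a block $P_i$ from the first and a block $Q_j$, $j\ne i$, from the second, and add
\[
(x_0,y_{s_{i-1}},z_{-s_j}),\qquad(x_0,z_{-s_{j-1}},y_{s_i}),
\]
again with new labels. This merges the two cycles. In the end the link of $x_0$ is one cycle, and it will not change again. The other two links have only lost edges and gained pendant edges, so they still have no cycles.

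\medskip
\emph{Stage 2: partly used edges.} Let $\tau$ be the number of blocks of type $XYZ$, not counting the one in the frame. Let $F$ contain $e_Y$ blocks of type $XYY$ and $e_Z$ of type $XZZ$. Counting darts that leave $X$ shows that $\tau+e_Y$ blocks $P_j$ and $\tau+e_Z$ blocks $Q_j$ have been deleted. In particular $\tau\ge J-|F|>|F|$. Add blocks of type $YYY$ with differences $-\lambda_i,-\lambda_j,-\lambda_{i+j}$, for fresh odd $i$ and $j$, until there are $\tau$ blocks of the types $YYY$ and $ZZZ$ together. Then put each unused class of type $YY$ or $ZZ$ with a non-intact index into a step between two new labels.

Let $t_1,\dots,t_k$ be the labels used only in direction $YZ$. There are equally many labels $t'_1,\dots,t'_k$ used only in direction $ZY$, and $k\ge2$ by stage 1. All other differences in use cancel in pairs, where for intact $j$ we pair the $YY$-dart of $P_j$ with the $ZZ$-dart of $Q_j$. As the total excess is $0$ and $m$ is large, $\sum t_i=\sum t'_i$. So there are integers $c_i$ with $c_i-c_{i+1}=t'_i-t_i$, subscripts being read modulo $k$. Take rapidly increasing large odd numbers $u_1,\dots,u_k,U$ and put $v_i=U+c_i-u_i$. Connect $t_i$ to $t'_i$ by four steps of lengths
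\[
u_i,\quad -u_{i+1},\quad v_i,\quad -v_{i+1}.
\]
The intermediate labels $t_i+u_i$, $t_i+u_i-u_{i+1}$ and $t'_i+v_{i+1}$ are new, and these steps use exactly the free classes of the fresh indices $u_i,v_i$. In each connection the first step is a $Y$-step and the second is a $Z$-step.

Every cycle in the link of $y_0$ or $z_0$ now contains the path of a stretch. Indeed, a cycle in the link of $y_0$ must contain an edge from an added block of type $YYY$ or from a connection, as the other edges form no cycle. In the second case it follows the connection until it reaches a $Y$-step. So in both cases it contains a vertex $y_{\pm\lambda_j}$ with $j$ chosen fresh, and continues through $P_j$ into a stretch. The argument for $z_0$ is the same with $Z$-steps.

Let $R$ be the set of used labels and $D$ the set of non-intact indices. All labels in $R$ are used in both directions. The $4|D|$ classes of type $YY$ or $ZZ$ with index in $D$ are all used: $2|D|-2\tau$ of them in blocks meeting $X$, $3\tau$ in blocks inside one orbit, and hence $2|D|-\tau$ in blocks of type $YYZ$ or $YZZ$. Counting darts of type $YZ$ gives
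\[
|R|=(2|D|-\tau)+(\tau+1)=2|D|+1.
\]
By Lemma~\ref{lem:pairs}, for large $m$ we can now obtain a complete scheme by closing all intact indices. This does not change the numbers $k_Y,k_Z$ of cycles in the links of $y_0,z_0$.

\medskip
\emph{Stage 3: the other two links.} In a complete scheme, the cycles of the links correspond to the cycles of the permutation that reverses a class of darts and then takes its successor in its block. This permutation acts on an even number $3(3m-1)$ of classes. It is a product of $3$-cycles and of an odd number $3(3m-1)/2$ of transpositions, so it has an odd number of cycles. Hence $k_Y+k_Z$ is even.

Before closing, we can \emph{switch} two intact indices $i,j$ by adding a cycle of steps of lengths $\lambda_i,\lambda_j,-\lambda_i,-\lambda_j$ on four new labels. This preserves $|R|=2|D|+1$. In both links it removes the two provisional edges and reconnects their ends crosswise. So it merges their cycles if they are different, and every cycle still contains the path of a stretch.

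If $k_Y,k_Z\ge2$, the cycles give two non-trivial partitions of the stretches, and some two stretches are separated by both. A switch between them lowers both numbers. If one number is $1$ and the other is at least $3$, use a switch to lower the larger one. By parity the smaller one becomes $2$, and the previous case applies. Thus we reach $k_Y=k_Z=1$, and then close all intact indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patch}]
First enlarge $T$ by putting a triangle with a new vertex on every edge that is used in only one direction. The result is a patch. It suffices to obtain its walks as faces and to make the additional quadrangles edge-disjoint, as the last claim of the theorem then follows.

The \emph{ring} between a closed walk $(v_1,\dots,v_k)$ and a disjoint cycle $(u_k,\dots,u_1)$ consists of the triangles $(v_i,v_{i+1},u_i)$ and $(v_{i+1},u_{i+1},u_i)$. Its \emph{crossing edges} are $u_iv_i$ and $u_iv_{i+1}$. If the triangles are faces, we can \emph{remove} the ring by deleting its crossing edges, and the two walks become faces. Conversely, we can \emph{insert} a ring between two disjoint triangular faces. To \emph{flip} an edge between two triangles is to replace it by the other diagonal. Multi-edges are allowed during the construction.

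Write $n=3m+\ell$ with $m\equiv1\pmod4$ and $2\le\ell\le13$. For each $\ell$ we describe a finite list of \emph{pieces} that an initial map must contain, together with the operations to be applied to that map. Each vertex called \emph{new} lies in $Y$, unless stated otherwise, and has a variable of its own as its subscript.

\begin{enumerate}
\item For each of $\ell$ additional vertices $w$, take as a piece a block of type $XYZ$ with differences $a_w,b_w,\varepsilon_w-a_w-b_w$. Here $a_w,b_w$ are variables, and the numbers $\varepsilon_w\in\{1,-1,2\}$ have sum $0$. The block gives a Hamiltonian face, in which we place $w$ and join it to all $3m$ vertices. The result is the initial map, and its edges are called \emph{old}.

\item For each ordered pair $w\ne w'$ take a new vertex $y(w,w')$. For each unordered pair put $y=y(w,w')$ and $y'=y(w',w)$, and let $(w,y,z)$ and $(w',y',z')$ be the faces containing the darts $wy$ and $w'y'$. Insert between them the ring with crossing edges $ww'$, $w'y$, $yz'$, $z'z$, $zy'$, $y'w$. Then flip the old edges $wy'$ and $w'y$. This gives edges of type $XZ$ with differences $a_w+b_w$ and $a_{w'}+b_{w'}$. We have added $ww'$ and doubled five edges of $K_{3m}$.

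\item Regard the vertices of $T$ as new, and replace each walk of $T$ by a ring between that walk and a cycle of new vertices. Together these rings are one piece. Its links have no cycles, because the links of $T$ have only been subdivided. Remove the rings, so that the walks of $T$ become faces, and triangulate the faces bounded by the added cycles with chords. This doubles some more edges.

\item For each class containing an edge doubled in 2 or 3, take as a piece a ring between two triangles that has one edge of the class as a crossing edge and four new vertices. For each doubled edge, remove the translate of this ring that contains its old copy. The graph is now $K_n$ without a set $E_0$ of edges of $K_{3m}$, and $|E_0|$ does not depend on $m$.

\item Take $\lceil|E_0|/6\rceil$ pairs of triangles on new vertices as pieces, and insert a ring between the triangles of each pair. For each edge $uv$ doubled in this way, take the piece $\{(u,v,p),(v,u,q)\}$ with new vertices $p\in Y$ and $q\in Z$. Assign a different one of these edges to each $u'v'\in E_0$, and take the further piece $\{(p,q,u'),(q,p,v')\}$. Flip the old edge $uv$ into $pq$, and the old edge $pq$ into $u'v'$. At most five doubled edges remain. Deleting their old copies gives edge-disjoint quadrangles $(u,q,v,p)$.
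\end{enumerate}

The differences of the edges of the pieces are non-constant affine functions of the variables. For different edges of the same type these functions are different, also up to sign if the edges lie within one orbit. For the pieces in 1 and 3 and the doubled classes, this is seen from the expressions given, using $\varepsilon_w\ne0$. Every later edge has a new end, and edges at the same new vertex have different other ends. So we can give the variables integer values for which different edges of the pieces are in different classes, no difference is $0$ or $\pm1$, and all formally different vertices used above are different.

The blocks of the pieces then form a scheme $F$ whose links are disjoint unions of links of the pieces, and so have no cycles. No edge of a piece has both ends in $X$. Thus Lemma~\ref{lem:extend} provides the initial map for all large $m$. The operations act on pairwise disjoint sets of faces of that map, so they can all be carried out. The resulting graph is $K_n$, and its faces are as required.
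\end{proof}

\section{Guaranteeing 3-connectedness of the dual}

We can now describe the sizes of the faces in a $2$-cut. Define
\[
\mathcal P(c)=\left\{\begin{array}{ll}
\{(3,4)\}&\text{if } c\in\{1,2\}\\
\{(3,7),(4,6)\}&\text{if } c=3\\
\{(3,7),(6,6)\}&\text{if } c=4\\
\{(3,9),(4,8),(5,7),(6,6)\}&\text{if } c=5\\
\{(3,10),(4,9),(5,8),(6,6)\}&\text{if } c=6\\
\{(3,12),(4,9),(5,8),(6,6)\}&\text{if } c\ge7.
\end{array}\right.
\]
A pair $(a,b)$ with $a\le b$ is \emph{$c$-admissible} if $a\ge a_0$ and $b\ge b_0$ for some $(a_0,b_0)\in\mathcal P(c)$. Every $(c+1)$-admissible pair is $c$-admissible.

\begin{thm}\label{thm:pairs}
Let $c\ge1$ and $3\le a\le b$.
\begin{description}
\item[(i):] If $(a,b)$ is $c$-admissible, there is a $c$-connected map with a simple dual in which two faces of sizes $a$ and $b$ form a $2$-cut.
\item[(ii):] If two faces of sizes $a$ and $b$ form a $2$-cut in the simple dual of a $c$-connected map, then $(a,b)$ is $c$-admissible.
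\item[(iii):] If the faces in (ii) are not doubly intersecting, then also $b\ge6$, with $b\ge7$ for $c\ge3$ and $b\ge9$ for $c\ge5$.
\end{description}
\end{thm}

\begin{proof}
(i) In the following table each symbol is a vertex and each word is a closed walk.
\[
\begin{array}{c|l|l}
(a,b)&A&\text{cut-faces}\\\hline
(3,12)&214,\ 245,\ 256,\ 326,\ 367,\ 137,\ 174&23p,\ \ 316512764754\\
(4,9)&2145,\ 325,\ 1356,\ 164&1265,\ \ 234631p54\\
(5,8)&321,\ 431,\ 541&1245p,\ \ 2351q34r\\
(6,6)&321,\ 143&12p34q,\ \ 23r41s
\end{array}
\]
Each row is a patch in which no walk repeats an edge, two walks share at most one edge, and all edges of $A$ are used in both directions. Theorem~\ref{thm:patch} gives maps of arbitrarily large complete graphs with a simple dual in which the two cut-faces separate $A$ from the other faces. (The pair $(6,6)$ already occurs in \cite{BBZ}.) For larger pairs, subdivide edges of the cut-faces that do not belong to $A$ before applying the theorem.

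For the remaining pairs we glue two maps, using the following cycles.
\[
\begin{array}{c|c|l|l|l}
c&(a,b)&\text{first map}&\text{second map}&\text{cut-faces}\\\hline
2&(3,4)&12p&1q2r&12r,\ \ 2p1q\\
3&(4,6)&123p&31q,\ 2rs&3p1q,\ \ 12rs23\\
4&(3,7)&1234&13p24q&23p,\ \ 124134q\\
5&(3,9)&12345&31p,\ 425q&45q,\ \ 1251p3423\\
5&(4,8)&12345p&135,\ 24q&1245,\ \ 235p134q\\
5&(5,7)&12345&13p,\ 524q&34q51,\ \ 124523p\\
6&(3,10)&123456&153642p&12p,\ \ 2361564534
\end{array}
\]
To build either map, use Theorem~\ref{thm:patch} to embed a large complete graph with a face of size $l(c-1)$ for each listed cycle of length $l$, these faces being disjoint cycles. As in \cite[Remark 3]{BNV}, put the listed cycle into its face and triangulate the annulus by joining each of its vertices to $c$ consecutive vertices of that face. The map is $c$-connected, and the vertices of the listed cycles induce no edges other than those of the cycles.

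Now identify equally numbered vertices of the two maps, splicing their rotations at the angles of the listed cycles. The graph is simple, and it is $c$-connected because $c$ vertices are identified. The listed cycles recombine into the two faces of the last column, and every other face has at most one edge on them. So the dual is simple and the two faces form a cut. Larger pairs are obtained by subdividing edges of the listed cycles beforehand.

\medskip
(ii) If one of the faces is a cut-vertex, Corollary~\ref{cor:one} shows that already $(3,b)$ is $c$-admissible. So assume that neither is. Then in any split both cut-faces are adjacent to both $A$ and $B$. Put $\sigma=a+b$ and choose a split.

Suppose that it is thin, with $A$ connected and all its vertices in $W$. By Lemma~\ref{lem:thin}(iii), $\sigma\ge13$ or $a=b=6$. If $a=3$, move the triangle to $B$ if it has one edge on $A$, and to $A$ if it has two. This does not change the vertex set of $A$ and creates exactly one edge between $A$ and $B$. So $b\ge12$ by Lemma~\ref{lem:thin}(ii). Thus $(a,b)$ is admissible for every $c$.

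From now on the split is thick. Whenever it is plain, we delete the shared edge, if there is one, and cut the resulting facial walks at the vertices of $W$. This gives \emph{segments} consisting alternately of $A$-darts and of $B$-darts. Following the segments of the two kinds defines permutations $\pi$ and $\rho$ of $W$. The product $\rho\pi$ has two cycles if there is no shared edge, and one otherwise. A closed segment has length at least $3$, and among segments with the same two ends at most one has length $1$.

Assume first that there is no shared edge. Then $w\ge c$, and we show that $(a,b)$ is $w$-admissible. In each case where we use $\pi$ and $\rho$, the split is plain by Lemma~\ref{lem:split}(i) and the assumed bound on $\sigma$.

For $w\le2$ we must exclude $a=b=3$. The $A$-darts and the $B$-darts would form two edge-disjoint triangles. A cut-face would contain two edges of one of them, and so all three, although it has darts of both kinds.

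For $w=3$ we may assume $\sigma\le10$. One of $\pi,\rho$ is a transposition. The other is even, and is a $3$-cycle because four closed segments are too long. So there are a closed segment, two further segments at its vertex, and three segments between the other two vertices. Hence $\sigma\ge3+2+5=10$. The face containing the closed segment has at least four segments, so $b\ge6$.

For $w=4$ we must exclude that $\sigma\le11$ and $b\le6$. At least five of the eight segments would have length $1$. If one were closed, six would have length $1$ and form a $K_4$, giving five ends of segments at one vertex. So $\pi$ and $\rho$ have no fixed points. A face with six segments would be an Euler tour of $K_4$, so $\rho\pi$ has two cycles of length $2$. It follows that either $\pi$ and $\rho$ are both involutions, or they are the same $4$-cycle. In both cases the segments join at most four different pairs, a contradiction.

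For $w=5$ we must exclude $\sigma\le11$. Nine of the ten segments would have length $1$, and as four segments meet each vertex, the tenth would join the remaining pair. So $\pi$ and $\rho$ decompose $K_5$ into two $5$-cycles. Then $\rho=\pi^{\pm2}$, and $\rho\pi$ has only one cycle.

For $w=6$ we may assume $\sigma=12$, so all segments have length $1$. Then $\pi$ and $\rho$ describe edge-disjoint $2$-factors of $K_6$ and have the same sign. As $K_{3,3}$ has no triangle, both are $6$-cycles. We can name the vertices so that $\pi(v)=v+1$ modulo $6$ and $\rho^{\pm1}=(0\,2\,4\,1\,5\,3)$. For both signs $\rho\pi$ has a $3$-cycle, so $a=b=6$.

For $w\ge7$ we have $\sigma\ge14$, and only $(3,11)$ has to be excluded. But if $\sigma=14$, all segments have length $1$ and both sizes are even.

Assume finally that there is a shared edge. By Lemma~\ref{lem:split}, $\sigma\ge\max\{8,2c+2\}$, which settles all $c$ other than $3$ and $4$. If $c=3$ and $\sigma\le10$, then $w=2$ and the split is plain. One of $\pi,\rho$ is the identity and the other is a transposition, so $\sigma-2\ge6+3$, a contradiction. If $c=4$ and $\sigma\le11$, then $w=3$, the split is plain and $\sigma-2=\varphi(3)$. Equality means that three segments have length $1$ and three have length $2$. So $\pi=\rho$ is a $3$-cycle. Opposite segments in the cyclic sequence of six have the same ends, and exactly one of them has length $2$. By Lemma~\ref{lem:split}(ii) the shared edge joins the middle vertices of two segments of different kinds. These are not opposite, so they are consecutive, and $(a,b)=(3,8)$ is $4$-admissible.

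\medskip
(iii) By Corollary~\ref{cor:one} we may again assume that neither face is a cut-vertex. The faces have at most one common vertex, and each passes through it only once. The $A$-darts of one face have equal in- and outdegree at all other vertices, and therefore also at that vertex. So neither face changes between $A$-darts and $B$-darts there, and the common vertex is not in $W$. The count of Lemma~\ref{lem:split}(i) now applies to each face separately: a face containing $w'$ vertices of $W$ has size at least $\varphi(w')$. For a thin split $w'\ge3$, and for a thick split one face has $w'\ge\lceil c/2\rceil$.
\end{proof}

Parts (ii) and (iii) contain the criterion of \cite[Theorem 1]{BNV}. Its hypothesis, applied to adjacent faces, bounds all face sizes by $3$, $6$ and $8$ respectively. So the faces of a $2$-cut would be doubly intersecting, and the smallest sums in $\mathcal P(c)$ are $7$, $10$ and $12$. Together with Corollary~\ref{cor:one}, part (ii) also gives criteria that do not follow from that theorem:

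\begin{cor}
A simple dual is $3$-connected if the map is $3$-connected and all faces have size at most $5$. The same holds if the map is $c$-connected, one face has size at most $6$ for $c\in\{4,5\}$ or at most $7$ for $c\ge6$, and all other faces have size at most $5$.
\end{cor}

\section{Guaranteeing 2-connectedness of the dual}

For $c\ge8$, a cut-vertex of a simple dual is a face of size at least $15$, by \cite{BNV} or Corollary~\ref{cor:one}. We now show that for each such size and large $c$, the only restriction on the genus is (\ref{eq:euler}).

\begin{thm}\label{thm:genus}
~
\begin{description}
\item[(i):] Let $d\ge15$. For all sufficiently large $c$, the smallest genus of a $c$-connected map with a simple dual in which a face of size $d$ is a cut-vertex is
\[
\left\lceil\frac{(c-2)(c-3)+2(d-3)}{12}\right\rceil.
\]
It is attained by a map of $K_{c+1}$.
\item[(ii):] For all sufficiently large $c$ we have $\delta_1(c)=g_{min}(c)+2$.
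\end{description}
\end{thm}

\begin{proof}
The lower bound in (i) is (\ref{eq:euler}). For the upper bound, take the walks
\[
214,\ 415,\ 513,\ 536,\ 632,\ 624\qquad\text{and}\qquad f=1256p2345q3164r.
\]
Up to the names of the vertices, this configuration occurs in Sun's maps of $K_{15}$ and $K_{16}$ \cite{Sun}. Replace $p$ by a path with $d-14$ vertices, so that $f$ has size $d$. The seven walks form a patch. No walk repeats an edge, and each triangle shares one edge with $f$ and one with each of two other triangles.

For large $c$, Theorem~\ref{thm:patch} gives a map of $K_{c+1}$ with a simple dual in which $f$ separates the six triangles from the other faces. If the map has genus $g$ and $j$ quadrangles, then
\[
12g=(c-2)(c-3)+2(d-3)+2j.
\]
As $j\le5$, this proves (i). Part (ii) follows from the case $d=15$, together with (\ref{eq:euler}) and the fact that no smaller face can be a cut-vertex.
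\end{proof}

\section{Conclusion and further work}

The pairs of face sizes that can form a $2$-cut in a simple dual are now known for every connectivity, and $\delta_1(c)$ is known for all but finitely many $c$. The threshold in Theorem~\ref{thm:genus}(ii) could be computed from the proof, but the repeated extensions in Lemma~\ref{lem:pairs} make it very large. The remaining cases of Sun's conjecture, including the predicted exception $c=11$, need a different approach.

\end{document}
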